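# Stability of the splay state in pulse-coupled networks with analytic velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Floquet spectrum of the splay state of $N$ globally pulse-coupled neurons with an analytic periodic velocity field. The coupling need not be weak, and the estimates are uniform in the pulse-width. The $k$-th exponent is exponentially small in $k$, so that short wavelengths escape every order of the $1/N$ expansion. For trigonometric polynomials with at least two harmonics we obtain its leading term, prefactor included, up to the shortest wavelength. The decay rate is set by the complex-time singularities of a single neuron. The pulse-width enters through explicit functions of its ratio to the interspike interval. It follows that the "numerical zeros" reported for such fields are not all due to conservation laws. Typically the splay state is a saddle with $N/2+o(N)$ unstable directions, for excitatory and inhibitory coupling alike.

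## I. Introduction

A neural population can maintain a steady activity while each of its units fires periodically. The simplest regime of this kind is the splay state, in which $N$ identical neurons follow the same orbit and fire in turn at equal intervals. Its stability is delicate even for global coupling, because nearly all Floquet multipliers lie close to the unit circle.

Abbott and van Vreeswijk [1] obtained the spectrum of the infinite network. Zillmer, Livi, Politi and Torcini [2] showed that a finite network of leaky integrate-and-fire (LIF) neurons has three spectral components: long wavelengths (LWs), described by mean-field theory; short wavelengths (SWs); and a few isolated eigenvalues. They identified the ratio $r$ of the interspike interval to the pulse-width as the control parameter, and asked what happens for other pulses and for nonlinear velocity fields $F$. The answer depends on the regularity of $F$ at the reset. For $\alpha$-pulses of fixed width, the SW exponents scale as $N^{-2}$ when $F$ jumps [3,4]. A decay as $N^{-4}$ has been observed when only $F'$ jumps [3,5].

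The case of an analytic periodic field, natural when the state variable is a true phase, has remained open. With a single harmonic, the Watanabe–Strogatz integrals make all but a few directions neutral [6]; see also [7]. With three harmonics, Calamai, Politi and Torcini [3] found that all but about two dozen exponents vanish within numerical accuracy. They asked whether these zeros are exact and reveal further conservation laws. Olmi, Torcini and Politi [5] expressed the weak-coupling mean-field exponents through the Fourier coefficients of the phase response. They observed a roughly exponential decay of the first exponents of finite networks, while the SWs were too small to be measured. A similar apparent neutrality is known in Josephson arrays [8].

The obstacle is that the SW exponents are exponentially small in $N$, whereas the finite-size corrections to the orbit are powers of $1/N$. One cannot therefore insert an approximate orbit into the eigenvalue problem. In this paper we control the corrections harmonic by harmonic, by continuing the phase of a neuron to within a distance $1/N$ of its complex singularities.

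The outcome is Eq. (25), which gives all but a bounded number of multipliers with an explicit remainder. It proves exponential smallness for every analytic field. For a trigonometric polynomial whose two highest harmonics are $d>d'\ge1$, the $k$-th exponent has an envelope proportional to
$$
k^{-4+d'/d}e^{-\sigma k}\quad\text{or}\quad k^{-2+d'/d}e^{-\sigma k},
$$
for $\alpha$-pulses of fixed width or of width $\sim1/N$, respectively. Here $\sigma$ is the distance of the nearest singularity from the real axis. The sign of the exponent typically oscillates with $k$.

The mechanism is simple. A wave of spike displacements with wavenumber $k$ is felt by a neuron through the $k$-th harmonic of its phase response, and a train of $N$ spikes cannot distinguish $k$ from $k-N$. The derivation combines the linearization in terms of firing times [9] with averaging for analytic systems [10]. The idea of approaching a complex singularity to a distance comparable with the forcing period comes from the theory of separatrix splitting [11].

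Section II introduces the model and an exact eigenvalue equation. The spectrum is derived in Sec. III and applied to fields with finitely many harmonics in Sec. IV. Open problems are listed in Sec. V.

## II. The model

The membrane potentials obey
$$
\dot x_i=F(x_i)+gE(t),\qquad E(t)=\frac{\alpha}{N}\sum_nP\big(\alpha(t-t_n)\big),\tag{1}
$$
where $F$ is real analytic with period 1. A neuron that reaches $x=1$ emits a spike and is reset to $0$, and the $t_n$ are the spike times of the network.

The pulse $P\ge0$ vanishes at negative times and has unit area. Its Laplace transform $\hat P(s)$ is rational, has its poles in ${\rm Re}\,s<0$, and decays as $s^{-L}$ with $L\ge2$. Hence $E$ is continuous and solves a linear differential equation between spikes. The $\alpha$-pulse of Refs. [1,2] is $P(s)=se^{-s}$, with $L=2$. The inverse width $\alpha\ge\alpha_0>0$ may depend arbitrarily on $N$.

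We assume that the infinite network has a splay state: there is a period $T$ with $F+g/T>0$ and $\int_0^1dx/(F+g/T)=T$. We choose the time unit so that $T=2\pi$, and set $I=g/2\pi$ and $V=F+I$. The mean-field orbit and its phase response are
$$
X'(\theta)=V(X),\quad X(0)=0,\qquad Z(\theta)=\frac1{V(X(\theta))}=\sum_mZ_me^{im\theta}.\tag{2}
$$
We also assume $IZ_0\ne1$. This is automatic for $F>0$, since $1-IZ=FZ$. The coupling will appear through $\kappa=IZ(0)=I/(F(0)+I)$.

Throughout, $N$ is large. The constants $c,C$ and those implied by $O(\cdot)$ are independent of $N$, of the mode index, and of $\alpha\ge\alpha_0$.

### A. Event-driven map

The splay state is a fixed point of the map that connects consecutive spikes and shifts the neuron labels by one [2]. Let its period be $T_N=2\pi(1+\epsilon)$. In the time $\tau=t/(1+\epsilon)$, spikes occur at the multiples of $\eta=2\pi/N$. We put $r=\alpha T_N/N$ and
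$$
e_\mu(\tau)=\sum_m\mu^m\,rP\big(r(\tau/\eta-m)\big).\tag{3}
$$
This function extends rationally in $\mu$ and satisfies $e_\mu(\tau+\eta)=\mu e_\mu(\tau)$. For $\mu=e^{\eta\lambda}$, the Fourier series of $e^{-\lambda\tau}e_\mu$ gives
$$
e_\mu(\tau)=\sum_j\hat P\big((\lambda+ijN)\eta/r\big)\,e^{(\lambda+ijN)\tau}.\tag{4}
$$
The neuron reset at $\tau=0$ obeys
$$
x'=(1+\epsilon)F(x)+Ie_1(\tau),\qquad x(0)=0,\quad x(2\pi)=1.\tag{5}
$$

The field $e_1$ is nonnegative with mean 1. Let $W$ be the zero-mean primitive of $I(e_1-1)$, and $W_1$ the zero-mean primitive of $W$. Both have period $\eta$, and $W=O(N^{-1})$, $W_1=O(N^{-2})$ for all pulse-widths. We shall need
$$
f(\varphi)=e_{\exp(i\varphi)}(0),\qquad \psi(r)=\int_0^1s\,e_1(\eta s)\,ds-\tfrac12 ,\tag{6}
$$
in terms of which $W(0)=I\eta\psi(r)$. For $\alpha$-pulses,
$$
f(\varphi)=\frac{r^2}{4\sinh^2[(r+i\varphi)/2]},\qquad \psi(r)=\frac2r-\frac12\coth\frac r2-\frac{r}{4\sinh^2(r/2)}.\tag{7}
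$$

To construct the orbit, define a phase $y$ by $x=X(y)+W(\tau)$. Then
$$
y'=(1+\epsilon)G(y,W)-\epsilon IZ(y),\qquad G(y,w)=Z(y)\,V(X(y)+w).\tag{8}
$$
For $|\epsilon|\le KN^{-2}$ the right-hand side is $1+\epsilon(1-IZ(y))-Z'(y)W+O(N^{-2})$. Integrating the term $Z'W$ by parts gives
$$
y(2\pi)-y(0)-2\pi=2\pi\epsilon(1-IZ_0)+O(N^{-2}),
$$
with an error constant independent of $K$ once $N$ is large. For large $K$, the intermediate value theorem yields a solution of (5) with $\epsilon=O(N^{-2})$. We study any such solution.

It is a splay state provided that $x<1$ for $\tau<2\pi$ and that the threshold velocity $v=(1+\epsilon)F(0)+If(0)$ is positive. We assume this from now on. It holds automatically in two cases:

* **(A)** $\alpha$ is fixed, with any pulse shape and any $\kappa$;
* **(B)** the pulses are $\alpha$-pulses of arbitrary width, and $|\kappa|<1$.

Indeed $x=X(\tau)+O(1/N)$, so only a final time interval of length $O(1/N)$ needs checking. In case (A), Eq. (4) gives $e_1\to1$ uniformly, and the velocity there tends to $V(0)>0$. In case (B), either $I\ge0$ and $F(0)>0$, or $I<0$ and $F(0)>2|I|$. The first alternative is immediate. For the second, $e_1$ peaks at $\tau/\eta=1/r-1/(e^r-1)<1/2$ and decreases over the second half of its period. Therefore $\int_{-s}^0e_1\le2s$ for all $s>0$, which suffices.

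### B. Linear stability

We record the perturbations of the potentials and of the field variables just before each unperturbed spike time, shifting the labels at every step. The eigenvalues of the resulting matrix are the Floquet multipliers of the event-driven map, together with the eigenvalue 1 due to time translation.

A perturbation $\xi$ of the neuron at threshold displaces its spike by $-\xi/v$. The reset leaves $\xi$ unchanged, because $F(1)=F(0)$ and $E$ is continuous. A perturbation applied at time $\tau$ reaches the next threshold multiplied by
$$
Y(\tau)=\exp\Big[(1+\epsilon)\int_\tau^{2\pi}F'(x(s))\,ds\Big],\qquad J:=Y(0).\tag{9}
$$

Without the feedback of the spike displacements on the field, the matrix would be block triangular. Its characteristic polynomial would be $(\mu^N-J)q(\mu)$, where $q(\mu)=\prod_j(\mu-e^{rs_j})$ and the $s_j$ are the poles of $\hat P$. The feedback has rank one. By the matrix determinant lemma, it multiplies this polynomial by $1-H(\mu)$, where $H$ is the displacement of spike 0 produced by imposing displacements $\mu^n$ in the field.

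Such displacements change $e_1$ by $-e_\mu'$. Hence
$$
\mu^N\xi(0)=J\xi(0)-I\int_0^{2\pi}Ye_\mu'\,d\tau,\qquad H=-\xi(0)/v.
$$
After an integration by parts, the characteristic polynomial is $q(\mu)\Delta(\mu)/v$, with
$$
\Delta(\mu)=D(\mu)(\mu^N-J)+I\int_0^{2\pi}Y'(\tau)e_\mu(\tau)\,d\tau,\qquad D(\mu)=v-Ie_\mu(0).\tag{10}
$$
This equation is exact. We write $\mu=e^{\eta\lambda}$, so that ${\rm Re}\,\lambda$ is the growth rate in the time $\tau$, and we set $\varphi_m=2\pi m/N$.

On the unit circle, $Z(0)D(e^{i\varphi})=\mathcal D(\varphi)+O(N^{-2})$, where
$$
\mathcal D(\varphi)=1+\kappa\,[f(0)-1-f(\varphi)].\tag{11}
$$
In case (B), Eq. (7) gives $|f(\varphi)|\le f(0)\le1$, so that $|\mathcal D|\ge1-|\kappa|$. In case (A), Eq. (4) gives $\mathcal D(\varphi_k)=1+O(k^{-L})$ for $1\le k\le N/2$.

## III. Arbitrary pulse-width

The LWs and the isolated eigenvalues follow directly from Eq. (10) and take the forms known from Refs. [1,2]. The new analysis concerns the SWs.

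### A. Long wavelengths

Let $\alpha$ be fixed and $\lambda$ bounded. As $N\to\infty$ we have $e_\mu\to\hat P(\lambda/\alpha)e^{\lambda\tau}$ and $Y'\to Z'/Z(0)$. Away from the poles of $\hat P$, it follows that
$$
Z(0)\Delta\to e^{2\pi\lambda}-1-I\lambda\hat P(\lambda/\alpha)\int_0^{2\pi}Z(\tau)e^{\lambda\tau}d\tau\tag{12}
$$
locally uniformly. By Hurwitz's theorem, the roots converge to those of the mean-field equation [1,5].

### B. Isolated eigenvalues

Let $r$ tend to a positive limit, and fix $\mu$ with $|\mu|\neq1$ away from the limiting zeros of $q$. The integral in (10) is $O(\eta\max\{1,|\mu|^N\})$, and $J\to1$. Hence $\Delta/(\mu^N-1)-D(\mu)\to0$, and these multipliers approach the zeros of $D$. For $\alpha$-pulses they are the isolated eigenvalues of Ref. [2], with the LIF threshold velocity $a-1$ replaced by $F(0)$.

### C. Response of a single neuron

For the SWs everything is decided by the high harmonics of $Y'$. We describe the analytic structure of $Z$ as follows.

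**Hypothesis (H).** There are $\sigma>0$, $0<\nu<1$, and a possibly empty periodic set $S$ on the lines ${\rm Im}\,\theta=\pm\sigma$, with finitely many points per period, such that the following holds. Let $\rho(\theta)=\min\{1,{\rm dist}(\theta,S)\}$. Then $Z$ is holomorphic on the union of the discs of radius $c\rho(\theta)$ centred at the points of the strip $|{\rm Im}\,\theta|<\sigma$, and $|Z|\le C\rho(\theta)^\nu$ on each disc.

*Every* analytic field satisfies (H) with $S=\emptyset$, for any $\sigma$ smaller than the half-width of the strip of analyticity of $Z$. Nonempty sets $S$ will allow us to reach the edge of that strip.

Cauchy's estimates give $|Z^{(j)}|\le C_j\rho^{\nu-j}$ on the discs of half the radius. Along one period of a horizontal line at distance at least $s$ from the edges,
$$
\int\rho^{-b}\le Cs^{1-b}\quad(b>1),\qquad \int\rho^{-b}\le C\quad(b<1).\tag{13}
$$
Let $B=ZZ''-Z'^2$. Computing the Fourier coefficients of $Z''$ and $B'$ on a line with $s=\sigma/(2|m|)$, we find for $m\ne0$
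$$
|mZ_m|\le C|m|^{-\nu}e^{-\sigma|m|},\qquad |B_m|\le C|m|^{1-2\nu}e^{-\sigma|m|}.\tag{14}
$$

We now work in the strip $\Sigma=\{|{\rm Im}\,\vartheta|\le\sigma-1/N\}$, where $\rho\ge1/N$. The symbol $\|\cdot\|_\infty$ denotes the supremum over $\Sigma$ and $\tau$. The symbol $\|\cdot\|_1$ denotes the supremum, over $\tau$ and over the horizontal lines in $\Sigma$, of the $L^1$ norm on one period.

**Step 1: the phase equation in the complex domain.** Let $\Phi^w$ be the flow of $d\Phi/dw=Z(\Phi)$. For real arguments $X(\Phi^wy)=X(y)+w$, so that
$$
G(y,w)=\exp\Big[-\int_0^wZ'(\Phi^sy)\,ds\Big].
$$
Fix $\vartheta\in\Sigma$ and write $\rho=\rho(\vartheta)$. If $|y-\vartheta|<c\rho/4$ and $|w|<c_1\rho^{1-\nu}$ with $c_1$ small, the flow moves by less than $c\rho/4$. On this bidisc $G$ is therefore holomorphic and bounded. On the bidisc of half the size,
$$
|\partial_y^j\partial_w^lG|\le C_{jl}\,\rho^{-j-l(1-\nu)},\qquad G=1-wZ'(y)-\tfrac12w^2B(y)+\cdots.\tag{15}
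$$
These bounds apply at $w=W$, since $|W|\le C/N\ll\rho^{1-\nu}$. Writing Eq. (8) as $y'=1+Q(y,\tau)$, we obtain for $|y-\vartheta|\le c\rho/8$
$$
|Q+Z'(y)W|\le CN^{-2}\rho^{2\nu-2},\qquad |\partial_yQ|\le CN^{-1}\rho^{\nu-2}.\tag{16}
$$

**Step 2: removing the resonances.** We seek a change of variable $y=\vartheta+u(\vartheta,\tau)$, with periods $2\pi$ in $\vartheta$ and $\eta$ in $\tau$, that makes $\vartheta$ rotate uniformly. This requires $\mathcal Lu=Q$, where $\mathcal L=\partial_\tau+\partial_\vartheta$. The harmonics $m\in N\mathbb Z$ are resonant, so we cut off below $N$.

Take a smooth even function $\chi$, equal to 1 on $[-\frac34,\frac34]$ and supported in $[-\frac78,\frac78]$. For $R=\sum_mR_m(\tau)e^{im\vartheta}$, let $\bar R$ be the time average of $R_0$, and define $\mathcal KR$ by
$$
(\mathcal KR)_m=\frac{\chi(m/N)}{e^{im\eta}-1}\int_0^\eta e^{ims}R_m(\tau+s)\,ds\quad(m\ne0),\qquad(\mathcal KR)_0=\int_0^\tau(R_0-\bar R)\,ds.
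$$
This operator preserves real functions, and direct differentiation gives
$$
\mathcal L\mathcal KR=R-\bar R-\mathcal E,\qquad\mathcal E=\sum_m\big(1-\chi(m/N)\big)R_me^{im\vartheta}.\tag{17}
$$

The function $\partial_\vartheta\mathcal KR$ is a convolution in $\vartheta$. It acts on the zero-mean part of $\eta^{-1}\int_0^\eta R(\vartheta+s,\tau+s)\,ds$, and its kernel has Fourier coefficients $\chi_1(m/N)$, where $\chi_1(\xi)=2\pi i\xi\,\chi(\xi)/(e^{2\pi i\xi}-1)$. Since $\chi_1$ is smooth with compact support, Poisson summation shows that the $L^1$ norm of the kernel is bounded independently of $N$. A periodic function is bounded by its mean plus the $L^1$ norm of its derivative. Consequently
$$
\|\mathcal KR\|_\infty+\|\partial_\vartheta\mathcal KR\|_1\le C\|R\|_1,\qquad\|\partial_\vartheta\mathcal KR\|_\infty\le C\|R\|_\infty.\tag{18}
$$

**Step 3: the change of variable.** Put $u=-Z'(\vartheta)W_1+\tilde u$ and consider the equation $\tilde u=\mathcal KR[\tilde u]$, with
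$$
R[\tilde u]=Q(\vartheta+u,\tau)+Z'(\vartheta)W+Z''(\vartheta)W_1.
$$
We solve it among continuous periodic functions, holomorphic inside $\Sigma$, with $\|\tilde u\|_\infty\le c/(16N)$. In this ball $|u|\le c\rho/8$, and (16) gives
$$
|R[\tilde u]|\le CN^{-2}\rho^{\nu-2},\qquad|R[\tilde u_1]-R[\tilde u_2]|\le CN^{-1}\rho^{\nu-2}\|\tilde u_1-\tilde u_2\|_\infty.
$$
By (13) and (18), the map sends the ball into one of radius $CN^{-1-\nu}$ and has Lipschitz constant $CN^{-\nu}$. It thus has a fixed point, which is real for real $\vartheta$. Adding the explicit term $-Z'W_1$, we obtain
$$
\|u\|_\infty+\|u_\vartheta\|_1\le CN^{-1-\nu},\qquad\|u_\vartheta\|_\infty\le CN^{-\nu}.\tag{19}
$$
On the real axis, Cauchy's estimates improve this to $u_\vartheta,u_{\vartheta\vartheta}=O(N^{-1-\nu})$.

**Step 4: the true orbit.** Set $\varrho_N=e^{-3\sigma N/4}$. Since $|R_m|\le CN^{-1-\nu}e^{-(\sigma-1/N)|m|}$, both $\mathcal E$ and $\mathcal E_\vartheta$ are $O(\varrho_N)$ on the real axis. There $y=\vartheta+u$ is an exact change of variable, and (17) turns the equation of motion into
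$$
\vartheta'=1+\frac{\bar R+\mathcal E}{1+u_\vartheta}.
$$
Along the splay orbit, $\vartheta$ increases by exactly $2\pi$ in time $2\pi$. This forces $\bar R=O(\varrho_N)$. Hence $\vartheta(\tau)=\vartheta_0+\tau+O(\varrho_N)$, and the derivative of the flow of this equation is $1+O(\varrho_N)$ over one period.

Now $\partial x/\partial\vartheta=1/\zeta$, where $\zeta=Z(\vartheta+u)/(1+u_\vartheta)$. With $\zeta_0=\zeta(\vartheta_0,0)$, it follows that $Y(\tau)=\zeta(\vartheta_0+\tau,\tau)/\zeta_0+O(\varrho_N)$. In particular $J=1+O(\varrho_N)$. Using $Y'=-(1+\epsilon)F'(x)Y$, we get
$$
Y'(\tau)=\frac{1+\epsilon}{\zeta_0}\,a(\vartheta_0+\tau,\tau)+O(\varrho_N),\qquad a(\vartheta,\tau)=-\frac{G_w(\vartheta+u,W)}{1+u_\vartheta}.\tag{20}
$$
The condition $x(0)=0$ reads $X(y(0))=-W(0)$. Together with (19), it gives
$$
\vartheta_0=-\eta\kappa\psi(r)+O(N^{-1-\nu}),\qquad\zeta_0=Z(0)+O(N^{-1}).
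$$

**Step 5: the harmonics.** By (15), we have on $\Sigma$
$$
|a-Z'-WB|\le C\big(N^{-2}\rho^{3\nu-3}+\rho^{\nu-2}|u|+\rho^{\nu-1}|u_\vartheta|\big),
$$
where $Z'$ and $B$ are evaluated at $\vartheta$. By (13) and (19), each of the three terms has norm $\|\cdot\|_1\le CN^{-2\nu}$. Also $\|a\|_1\le C$, because $|a|\le C\rho^{\nu-1}$.

We compute the Fourier coefficients of $a$ on the edges of $\Sigma$. For $|m|\le N$, the loss relative to $e^{-\sigma|m|}$ is the bounded factor $e^{|m|/N}$. With (14), this gives
$$
a_m(\tau)=imZ_m+O(|m|^{-2\nu}e^{-\sigma|m|}),\qquad 1\le|m|\le N.
$$
Put $A_m=(1+\epsilon)e^{im\vartheta_0}a_m/\zeta_0$. By (14), the errors in $\vartheta_0$ and $\zeta_0$ contribute at most the same remainder. We have proved the following.

**Lemma.** *Under (H), $J=1+O(\varrho_N)$ and $Y'(\tau)=\sum_mA_m(\tau)e^{im\tau}+O(\varrho_N)$. The $A_m$ have period $\eta$ and satisfy $|A_m|\le Ce^{-(\sigma-1/N)|m|}$ for all $m$. For $1\le|m|\le N$,*
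$$
Z(0)A_m(\tau)=imZ_m\,e^{-i\kappa\psi(r)\varphi_m}+O(|m|^{-2\nu}e^{-\sigma|m|}).\tag{21}
$$

### D. Short wavelengths

Let $1\le k\le N/2$ and $\lambda=ik+z$, and put $M_k=(1+k/\alpha)^{-L}$. There is a fixed $\delta_1\le1/4$ such that, for $|z|\le\delta_1$, we have $q(\mu)\ne0$ and
$$
|e_\mu(0)|+\frac1\eta\int_0^\eta|e_\mu|\,d\tau\le CM_k.\tag{22}
$$
For $r\ge1$, this follows from (3) and the exponential decay of $P$, since then $M_k\ge c$. For $r\le1$ we use (4). The term $j=0$ is $O(M_k)$, and the others sum to $O((\alpha/N)^L)=O(M_k)$.

We insert the Lemma into (10) and split the integral into $N$ interspike intervals. Summing the geometric series gives
$$
\Delta=(\mu^N-1)\Big[D(\mu)+I\sum_m\frac{b_m(\mu)}{\mu e^{im\eta}-1}\Big]+O(\varrho_N),\qquad b_m=\int_0^\eta A_me^{im\tau}e_\mu\,d\tau.\tag{23}
$$

If $m\not\equiv-k\pmod N$, the denominator has modulus at least $c\eta\,{\rm dist}(m+k,N\mathbb Z)$, while $|b_m|\le C\eta e^{-\sigma|m|/2}$. These terms add up to $O(1/k)$.

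If $m\equiv-k$, the denominator is $e^{\eta z}-1$. Let $b(\mu)$ be the sum of the corresponding $b_m$. By (14), (21) and (22),
$$
|b|\le C\eta M_kk^{-\nu}e^{-\sigma k}.
$$
The terms other than $m=-k$ and $m=N-k$ contribute only $O(\eta\varrho_N)$ to $b$.

We now multiply (23) by $(e^{\eta z}-1)/[\eta(e^{2\pi z}-1)]$, which is holomorphic, bounded and nonzero in the disc. Cauchy's estimates control the dependence of $D$ and $b$ on $z$. For $|z|\le\delta_1/2$, the eigenvalue equation becomes
$$
z\big[D(e^{i\varphi_k})+O(k^{-1}+|z|)\big]+\frac I\eta\,b(e^{i\varphi_k})+O(\varrho_N)=0.\tag{24}
$$
Suppose that $|\mathcal D(\varphi_k)|\ge\delta>0$ and that $k$ is large. By Rouché's theorem, (24) has exactly one root in a sufficiently small fixed disc, and
$$
z=-\frac{I\,b(e^{i\varphi_k})}{\eta D(e^{i\varphi_k})}+O(M_kk^{-1-\nu}e^{-\sigma k}+\varrho_N).
$$
Since $k\le N/2$ and $M_k\ge ck^{-L}$, the remainder is $O(M_kk^{-2\nu}e^{-\sigma k})$.

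Finally, for $m=k$ and $m=k-N$, Eq. (4) gives $\int_0^\eta e^{-im\tau}e_{\exp(i\varphi_k)}\,d\tau=\eta\hat P(i\varphi_m/r)$. Evaluating $b$ by means of (21) and (22), we reach our main result.

**Theorem.** *Assume (H) and fix $\delta>0$. There are $k_0$, $N_0$ and $\delta_2>0$, independent of $\alpha\ge\alpha_0$, with the following property. For $N\ge N_0$ and every $k$ with $k_0\le k\le N/2$ and $|\mathcal D(\varphi_k)|\ge\delta$, there is exactly one Floquet multiplier $e^{\eta\lambda_k}$ with $|\lambda_k-ik|<\delta_2$. It satisfies*
$$
\boxed{\;\lambda_k=ik+\frac{\Lambda_k+\Lambda_{k-N}}{\mathcal D(\varphi_k)}+O\big(M_k\,k^{-2\nu}e^{-\sigma k}\big)\;}\tag{25}
$$
*where*
$$
\Lambda_m=iI\,m\,Z_{-m}\,\hat P(i\varphi_m/r)\,e^{i\kappa\psi(r)\varphi_m}.\tag{26}
$$

In cases (A) and (B), the condition on $\mathcal D$ holds for all $k\ge k_0$. These multipliers and their conjugates then account for the whole spectrum, apart from a number of multipliers independent of $N$.

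Taking $S=\emptyset$ in these two cases, we conclude that for every analytic periodic field
$$
|\lambda_k-ik|\le Ce^{-\sigma k},\qquad k_0\le k\le N/2,\tag{27}
$$
for any $\sigma$ below the half-width of analyticity of $Z$. This proves the exponential decay observed in Ref. [5] and extends it to the SWs.

## IV. Fields with finitely many harmonics

We now show that the remainder in (25) is subleading for the fields considered in Ref. [3]. Let $g\ne0$ and
$$
V(x)=\sum_{|j|\le d}c_je^{2\pi ijx},\qquad c_d\ne0.
$$
Suppose that a second harmonic is present, and let $d'$, with $1\le d'<d$, be the highest such harmonic. We set $\gamma=2-d'/d\in(1,2)$.

### A. Complex singularities

In this subsection $z=e^{2\pi iX(\theta)}$, and $V$ is regarded as a Laurent polynomial in $z$. The orbit solves $dz/d\theta=2\pi izV(z)$, whose right-hand side has a pole of order $d-1\ge1$ at $z=0$. Let $\sigma$ be the largest height such that $z$ is holomorphic and nonzero for $0\le{\rm Im}\,\theta<\sigma$. The lower half-plane follows by reflection.

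On the unit circle, $\partial|z|^2/\partial\,{\rm Im}\,\theta=-4\pi V<0$. Hence $|z|<1$ for $0<{\rm Im}\,\theta<\sigma$. The orbit never meets a zero of $V$, since these zeros are equilibria.

The height $\sigma$ is finite. Otherwise $z$ would be a bounded holomorphic function of $e^{i\theta}$ in the punctured disc. Having winding number one and no zeros there, it would vanish at the centre. Then $dz/d\theta$ would tend to zero while $zV(z)$ diverges, which is impossible.

Consider a point $\theta_*$ with ${\rm Im}\,\theta_*=\sigma$. If $z$ stays away from 0 along some sequence tending to $\theta_*$, the local existence theorem continues it through $\theta_*$. Otherwise $z\to0$. Writing
$$
\frac1V=\sum_{j\ge d}h_jz^j=\frac{z^d}{c_{-d}}-\frac{c_{-d'}}{c_{-d}^2}z^{2d-d'}+\cdots,
$$
we then have $\theta-\theta_*=\sum_{j\ge d}h_jz^j/(2\pi ij)$. Thus $z$ is a holomorphic function of $(\theta-\theta_*)^{1/d}$ with a simple zero, and such points are isolated. We denote those in one period by $t_l+i\sigma$, $l=1,\dots,n$. By the maximality of $\sigma$, we have $n\ge1$.

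Subtracting the two series gives, near each of these points,
$$
Z-2\pi id\,(\theta-\theta_*)=\sum_{j>d}\Big(1-\frac dj\Big)h_jz^j=K_*(\theta-\theta_*)^\gamma+O(|\theta-\theta_*|^{\gamma+1/d}),\tag{28}
$$
where $|K_*|=(2\pi d)^\gamma(1-1/\gamma)|c_{d'}||c_d|^{\gamma-2}$.

Therefore $Z$ continues to a neighbourhood of the closed strip, with vertical cuts leaving the singular points, and $Z=O(\rho)$ there. Hypothesis (H) holds with this maximal $\sigma$ and with *every* $\nu<1$.

We push the Fourier integral onto Hankel contours around the cuts [12]. A term $(\theta-\theta_*)^\gamma$ contributes a coefficient of modulus $k^{-1-\gamma}e^{-\sigma k}/|\Gamma(-\gamma)|$, so that
$$
Z_{-k}=k^{-1-\gamma}e^{-\sigma k}\big[\Pi_k+O(k^{-1/d})\big],\qquad\Pi_k=\sum_{l=1}^nC_le^{ikt_l}.\tag{29}
$$
All the $C_l$ have the same modulus,
$$
C_*=(2\pi d)^\gamma(\gamma-1)^2\,\frac{|c_{d'}|\,|c_d|^{-d'/d}}{\Gamma(d'/d)}>0.
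$$

Typically there is only one singularity per period. To see this, suppose that the $d$ zeros $z_j$ of $V$ in the unit disc are simple, and put $T_j=1/(z_jV'(z_j))$. The residue theorem gives $\sum_jT_j=2\pi$. A difference $t_l-t_{l'}$ is the integral of $dz/(2\pi izV)$ along a loop based at $z=0$, and hence equals $\sum_jn_jT_j$ with integers $n_j$. It follows that $n=1$ whenever ${\rm Im}\sum_jn_jT_j\ne0$ for all integer vectors whose entries are not all equal.

This condition holds for almost every positive $V$ of degree $d$. Up to a positive factor, $V=\prod_j(z-z_j)(z^{-1}-\bar z_j)$, so the $z_j$ are free parameters ranging over a connected set. If, say, $n_1\ne n_2$, the sum behaves as a nonzero multiple of $1/(z_1-z_2)$ when $z_1\to z_2$. Its imaginary part is thus a nontrivial real-analytic function, and vanishes only on a null set.

### B. Finite and vanishing pulse-width

From now on we are in case (A) or (B), so that $|\hat P(i\varphi_k/r)|\ge cM_k$ for large $k$. We choose $\nu$ close to 1 and insert (29) into (25). For every $b<1/d$, uniformly in $k_0\le k\le N/2$,
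$$
\lambda_k-ik=iI\,\frac{\hat P(i\varphi_k/r)\,e^{i\kappa\psi(r)\varphi_k}}{\mathcal D(\varphi_k)}\;k^{-\gamma}e^{-\sigma k}\Big[\Pi_k+O\big(k^{-b}+e^{-\sigma(N-2k)}\big)\Big].\tag{30}
$$
The last error term is the contribution of $\Lambda_{k-N}$. It matters only for the few modes closest to $\varphi=\pi$, where (25) gives it explicitly.

For a fixed pulse-width, $\psi\to0$ and $\mathcal D\to1$ as $k,N\to\infty$. The leading term is then $iIkZ_{-k}\hat P(ik/\alpha)$, with envelope $k^{-\gamma-L}e^{-\sigma k}$. This is the expression obtained in Ref. [5] for weak coupling and $N=\infty$. We see that it gives the leading term at finite coupling and finite $N$, except next to $\varphi=\pi$.

For $\alpha$-pulses with $\alpha=\beta N$, the ratio $r$ tends to $2\pi\beta$ and the envelope is $k^{-\gamma}e^{-\sigma k}$. The lattice functions $\mathcal D$ and $\psi$ now change both the modulus and the phase of the leading term by amounts of order one. The thermodynamic and zero-width limits therefore fail to commute, as for LIF neurons [2]. The rate $\sigma$, however, does not depend on $r$.

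### C. Phase diagram

We first address the question of conservation laws. The sequence $\Pi_k$ is bounded and has mean square $nC_*^2$. By (30), at least $cN$ multipliers have $\lambda_k\ne ik$, and hence $\mu^N\ne1$. If $n=1$, this is true of all but a bounded number of them. On the other hand, smooth integrals of motion with independent differentials along the orbit produce as many multipliers with $\mu^N=1$. Their number is therefore at most $(1-c)N$, and it is bounded when $n=1$.

We turn to the signs of the exponents. Equation (30) shows that ${\rm Re}\,\lambda_k$ is a positive multiple of
$$
{\rm Re}(\omega_k\Pi_k)+o(1),\qquad|\omega_k|=1,
$$
where $o(1)$ tends to zero as $k$ and $N/2-k$ grow.

The phase factor varies slowly: $|\omega_{k+1}-\omega_k|\le C/k$. This bound is immediate for the phases of $\hat P$ and of $e^{i\kappa\psi\varphi_k}$. For $\mathcal D$ it follows from $\mathcal D=1+O(k^{-L})$ in case (A). In case (B) it follows from $|f'(\varphi)|=|f\coth[(r+i\varphi)/2]|\le C/\varphi$. On a block of $\ell$ consecutive indices, with $\ell$ large but fixed, we may thus replace $\omega_k$ by a constant $\omega$, at the cost of another $o(1)$.

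Suppose that
$$
t_l+t_{l'}\not\equiv0\pmod{2\pi}\quad\text{for all }l,l'.\tag{31}
$$
On every block, $s_k={\rm Re}(\omega\Pi_k)$ then has mean $O(1/\ell)$ and mean square $nC_*^2/2+O(1/\ell)$, while $|s_k|\le nC_*$. Its positive and negative parts consequently have means at least $C_*/4-O(1/\ell)$. A fixed fraction of each block has $s_k>C_*/8$, and a fixed fraction has $s_k<-C_*/8$.

If $n=1$ and $t_1/2\pi$ is irrational, the phases $kt_1$ are equidistributed on long blocks, uniformly in the starting point. Each sign then has frequency $1/2$.

Finally, moving the threshold along the circle, $F(x)\to F(x+x_0)$, shifts all the $t_l$ by a common amount that is strictly monotone in $x_0$. Condition (31) thus excludes finitely many positions $x_0\in[0,1)$, and irrationality excludes countably many. We summarize.

**Corollary.** *Let $F$ be a trigonometric polynomial with at least two harmonics, let $g\ne0$, and let (A) or (B) hold. For all large $N$:*

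1. *at least $cN$ Floquet multipliers are not $N$-th roots of unity;*
2. *for all but finitely many positions of the threshold, at least $cN$ multipliers lie outside the unit circle and at least $cN$ lie inside;*
3. *for almost every $V$ of a given degree $d\ge2$, and all but countably many positions of the threshold, $N/2+o(N)$ multipliers lie outside the unit circle and $N/2+o(N)$ lie inside.*

Statement 1 applies in particular to the three-harmonic field of Ref. [3], so the Watanabe–Strogatz degeneracy does not extend to it. Statement 2 shows that, apart from the exceptional thresholds, large networks have no stable region in the parameter range (A) or (B). This contrasts with LIF neurons, whose splay state can be stabilized by a suitable sign of the coupling and a suitable pulse-width.

## V. Conclusions and perspectives

We have determined the SW Floquet spectrum for analytic velocity fields, the class left open by the perturbative and numerical studies of Refs. [2–5]. The exponents are exponentially small. For trigonometric polynomials with at least two harmonics, their rate, power-law prefactor and phase are given by Eq. (30). The orbit of a single neuron supplies the singularities, while the finite size and the pulse-width act through the wavenumber and the ratio $r$. The apparent neutrality seen in simulations typically conceals a saddle with as many unstable as stable directions, to leading order in $N$.

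Some questions remain. At the exceptional thresholds, which include reflection-symmetric fields, the real part of the leading term can vanish or keep one sign, and we have not decided the stability there. For a general analytic field we have proved the upper bound (27); a sharp law requires information on the singularities of $Z$. Discontinuous pulses, delays and neurons with several variables are not covered. Our results are also linear, and it would be interesting to know where the exponentially slow unstable modes eventually take the network.
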